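\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pw}[1]{(#1)^{\langle p-1\rangle}}
\newcommand{\cm}[1]{${}^{(\mathit{#1})}$}

\begin{document}

\title{On maximizers of the Sobolev inequality\\
and the Lane--Emden equation on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Sobolev inequality on $\ZZ^d$ with $1<p<d$ and critical
exponent $p^*=dp/(d-p)$, together with the equation $-\Delta_pu=u^{q-1}$.
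We prove that the best constant in the inequality is attained, and that the
equation has a positive solution of finite energy for all $q>q_+$, where
$q_+$ is strictly less than $p^*$. This confirms the existence half of a
conjecture of Hua and Li and refutes its other half: the Liouville theorems
of Gidas--Spruck and Serrin--Zou fail on the lattice. We also show that
positive solutions are absent up to, and somewhat beyond, the Serrin exponent.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\ge2$. We regard $\ZZ^d$ as a graph in which $x\sim y$ means
$y-x=\pm\ee_i$ for some $i$. For a real function $u$ on $\ZZ^d$ and an edge
$e=\{x,x+\ee_i\}$ put $Du(e)=u(x+\ee_i)-u(x)$. We write $\|u\|_s$ for the
(quasi)norm in $\ell^s=\ell^s(\ZZ^d)$, $s'$ for the conjugate exponent, and
$t^{\langle a\rangle}=|t|^{a-1}t$. For a point, $|x|=\max_i|x_i|$; for a set,
$|A|$ is its cardinality.

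An exponent $1<p<d$ is fixed throughout. Positive constants $C,c$ depend only
on $d$ and $p$ unless we say otherwise. The energy and the $p$-Laplacian are
\[
E(u)=\sum_e|Du(e)|^p,\qquad
\Delta_pu(x)=\sum_{y\sim x}\pw{u(y)-u(x)} .
\]
The \emph{Sobolev exponent} and the \emph{Serrin exponent} are
\[
p^*=\frac{dp}{d-p},\qquad p_*=\frac{(d-1)p}{d-p}.
\]
On the space $X=\{u\in\ell^{p^*}:E(u)<\infty\}$ one has the Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{p^*}\le M\,E(u)^{1/p},
\end{equation}
where $M$ denotes the best constant. A function $u\in X$ is a
\emph{maximizer} if $E(u)=1$ and $\|u\|_{p^*}=M$. Associated with
\eqref{sob} is the Lane--Emden equation
\begin{equation}\label{LE}
-\Delta_pu=u^{q-1},\qquad u>0\ \text{ on }\ZZ^d,
\end{equation}
with a parameter $q>p$. We prove the following.

\begin{theorem}\label{t:main}
Let $1<p<d$.

{\rm(a)} The inequality \eqref{sob} has a positive maximizer.

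{\rm(b)} There is $q_+=q_+(d,p)<p^*$ such that for every $q>q_+$ the equation
\eqref{LE} has a solution $u\in X\cap\ell^q$.
\end{theorem}

\begin{theorem}\label{t:liou}
There is $q_-=q_-(d,p)>p_*$ such that for $p<q<q_-$ the equation \eqref{LE}
has no solution. No condition at infinity is imposed.
\end{theorem}

For example, on $\ZZ^3$ the equation $-\Delta u=u^a$ has positive solutions
for $a=5$ and for all $a$ slightly less than $5$. It has none for $a$
slightly greater than $3$.

The nearest earlier result is due to B.~Hua and R.~Li \cite{HL}. They proved
that the inequality $\|u\|_q\le CE(u)^{1/p}$ has maximizers when $q>p^*$, and
so solved \eqref{LE} for those $q$. They conjectured that the remaining
exponents behave as in $\RR^d$: a positive solution exists for $q=p^*$ and
none exists for $q<p^*$. Theorem~\ref{t:main} proves the first assertion and
disproves the second, for all $d$ and $p$. The existence theorems for the
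discrete Hardy--Littlewood--Sobolev inequality \cite{HLY} and for the second
order Sobolev inequality \cite{HLM} likewise require supercritical exponents.
For $p=2$, nonexistence up to the Serrin exponent is known \cite{GHS}, and
the range $p_*<q\le p^*$ is left open in \cite{CHZ}. We know of no earlier
result that decides an exponent in this range. We do not compute $q_\pm$, and
the exponents in $[q_-,q_+]$ remain undecided.

The Euclidean background is classical. In $\RR^d$ the Sobolev inequality has
explicit maximizers \cite{Au,Ta}, and the Lane--Emden equation has no positive
solution for any $p<q<p^*$, by theorems of Gidas and Spruck \cite{GS} ($p=2$)
and of Serrin and Zou \cite{SZ}. Thus the Euclidean threshold is exactly
$p^*$. On the lattice, the infimum of the solvable exponents $q>p$ lies
strictly between $p_*$ and $p^*$.

There are two obstacles. At $q=p^*$, a maximizing sequence can spread over
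larger and larger scales at no cost, and then it tends to zero after any
choice of shifts. For $q<p^*$, spreading makes the quotient
$\|u\|_q/E(u)^{1/p}$ arbitrarily large, so there is no global maximum to look
for.

Our method comes from the proof by G.~Kalachev and S.~Sadov \cite{KS} that
convolution operators from $L_p$ to $L_s$, $p<s$, have maximizers. It has two
parts. First, one cuts a near-maximizer along a layer that carries little
mass, and strict convexity forces one of the two pieces to be negligible.
This bounds the size of \emph{all} near-maximizers uniformly. Second, one
applies a nonlinear \emph{improving operator}, which never decreases the
functional.\cm1\footnote{Superscripts in parentheses point to the numbered
comments in Section~\ref{s:comments}.}
We add a sampling argument showing that $M$ is strictly larger than its
Euclidean counterpart, which rules out spreading at $q=p^*$. Then we use the
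uniform size bound for the \emph{critical} problem to trap an orbit of the
\emph{subcritical} improving operator. The trapped orbit yields the solution.

Section~\ref{s:plan} contains the definitions and derives
Theorem~\ref{t:main} from a list of lemmas. The lemmas on near-maximizers are
proved in Section~\ref{s:near}, and those on the improving operator in
Section~\ref{s:orbit}. Section~\ref{s:suppl} collects related facts, including
the exact summability of our solutions. Theorem~\ref{t:liou} is proved in
Section~\ref{s:liou}. Questions and attributions occupy the last two sections.

\medskip
We shall often use the inclusion $\ell^s\subset\ell^t$, with
$\|u\|_t\le\|u\|_s$ for $s\le t$, and the relations
\[
\frac1p-\frac1{p^*}=\frac1d,\qquad 1-\frac p{p^*}=\frac pd,\qquad
p_*-1=\frac{(p-1)p^*}{p},\qquad p<p_*<p^*.
\]

\section{Preliminaries and the proof in outline}\label{s:plan}

Write $Q_R(x_0)=\{x\in\ZZ^d:|x-x_0|\le R\}$, $Q_R=Q_R(0)$, and
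$\langle f,\phi\rangle=\sum_xf(x)\phi(x)$. The finiteness of $M$ is part of
Lemma~\ref{l:interp}. We need three elementary properties of $X$.

\smallskip
(1) By \eqref{sob}, the map $u\mapsto Du$ identifies $X$, normed by
$E(u)^{1/p}$, with a closed subspace of $\ell^p$ on the edges. Hence $X$ is
uniformly convex.

(2) If $g$ is Lipschitz, $g(0)=0$ and $u\in X$, then $g(u)\in X$. Also
$E(|u|)\le E(u)$.

(3) Finitely supported functions are dense in $X$. Indeed, let $u_\delta$ be
the truncation of $u$ at the levels $\pm\delta$. Then $u-u_\delta$ has finite
support, and $E(u_\delta)\to0$ as $\delta\to0$ by dominated convergence.

\smallskip
Summation by parts shows that $-\Delta_pv=f$ is equivalent to
\begin{equation}\label{weak}
\sum_e\pw{Dv}D\phi=\langle f,\phi\rangle
\end{equation}
for all finitely supported $\phi$. If $v\in X$ and $f\in\ell^{(p^*)'}$, then
by (3) this extends to all $\phi\in X$.

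\begin{definition}
A function $u\in X$ is an \emph{$\eps$-maximizer} if $E(u)=1$ and
$\|u\|_{p^*}\ge(1-\eps)M$. This term always refers to the exponent $p^*$.
\end{definition}

By (2) and (3), nonnegative finitely supported $\eps$-maximizers exist for
every $\eps>0$.

\begin{definition}
Let $q>p$, $u\ge0$, $u\not\equiv0$ and $u^{q-1}\in\ell^{(p^*)'}$. By (1), the
functional $w\mapsto\langle u^{q-1},w\rangle$ attains its maximum on the ball
$\{w\in X:E(w)\le1\}$ at exactly one point. We denote this point by $B_qu$
and the maximum by $\mu_q(u)$. The map $B_q$ is the \emph{improving operator}.
\end{definition}

\begin{definition}
An \emph{orbit} is an infinite sequence $u_{n+1}=B_qu_n$, $n\ge0$, with
$u_0\in X$, $u_0\ge0$, $E(u_0)=1$. It is \emph{trapped} if
\[
\sup_n\|u_n\|_q<\infty\qquad\text{and}\qquad\inf_n\|u_n\|_\infty>0.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:main}]
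1. There are $\eps_0,c_0>0$ such that every $\eps_0$-maximizer has a point
where $|u|\ge c_0$ (Corollary~\ref{c:height}).

2. Given $\eta>0$, there are $\eps$ and $R$ such that every $\eps$-maximizer
has $\ell^{p^*}$ norm at most $\eta$ outside the cube of radius $R$ about any
such point (Lemma~\ref{l:width}).

3. Take nonnegative $\eps_n$-maximizers $u_n$ with $\eps_n\to0$, shifted so
that $u_n(0)\ge c_0$. They are bounded by $M$, so a subsequence converges
pointwise to some $u\ge0$. Step~2 gives $\|u\|_{p^*}=M$, and Fatou's lemma
gives $E(u)\le1$. Hence $u$ is a maximizer. It is positive by
Corollary~\ref{c:EL}. This proves (a).

4. By Lemma~\ref{l:final}, every trapped orbit produces a solution of
\eqref{LE} in $X\cap\ell^q$. It remains to find trapped orbits.

5. Let $q\ge p^*$, and let $u_0$ be a nonnegative $\eps_0$-maximizer. Its
orbit is defined, and $\|u_0\|_q\le\|u_n\|_q\le M$ by
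Lemma~\ref{l:improve}. If $q=p^*$, Step~1 shows that it is trapped. If
$q>p^*$, this follows from
$\|u_0\|_q^q\le\|u_n\|_\infty^{q-p^*}M^{p^*}$.

6. Let $q<p^*$ be close to $p^*$. Lemma~\ref{l:invariant} provides a nonempty
set that is invariant under $B_q$, is bounded in
$\ell^{p_*}\subset\ell^q$, and consists of $\eps_0$-maximizers. By Step~1,
any orbit starting in this set is trapped. This proves (b).
\end{proof}

\section{Estimates for the height and width of near-maximizers}\label{s:near}

The conclusions of this section are Corollary~\ref{c:height} and
Lemma~\ref{l:width}. We rely on the sharp Euclidean Sobolev inequality for a
general norm \cite[Theorem~2]{CNV}, in the following case.

\smallskip
\emph{Let $M_0$ be the best constant in the inequality}
\begin{equation}\label{cont}
\|U\|_{L^{p^*}(\RR^d)}^p\le M_0^p\sum_{i=1}^d\int_{\RR^d}|\partial_iU|^p,
\qquad U\in L^{p^*},\ \nabla U\in L^p.
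\end{equation}
\emph{Then $M_0<\infty$, and equality holds for}
$W(y)=\bigl(1+\sum_i|y_i|^{p'}\bigr)^{-(d-p)/p}$.

\begin{lemma}\label{l:interp}
If $u\in X$ and $E(u)=1$, then
\[
\|u\|_{p^*}\le M_0+C\min\bigl(1,\|u\|_\infty^{p/d}\bigr).
\]
In particular, $M<\infty$.
\end{lemma}

\begin{proof}
Let $U$ be the function on $\RR^d$ that agrees with $u$ on $\ZZ^d$ and is
affine in each variable on every unit cube $x+[0,1]^d$, $x\in\ZZ^d$. On such
a cube, $\partial_iU$ is a convex combination of the values of $Du$ on the
$2^{d-1}$ edges parallel to $\ee_i$, and each weight has integral $2^{1-d}$.
Every edge belongs to $2^{d-1}$ cubes. Jensen's inequality therefore gives
$\sum_i\int|\partial_iU|^p\le E(u)=1$. Clearly $U\in L^{p^*}$, so
$\|U\|_{L^{p^*}}\le M_0$.

Let $\bar u=u(x)$ on $x+[0,1)^d$. On each cube, $|U-\bar u|$ is at most the
sum of $|Du|$ over its edges. Thus
\[
\|u\|_{p^*}=\|\bar u\|_{L^{p^*}}
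\le M_0+C\Bigl(\sum_e|Du|^{p^*}\Bigr)^{1/p^*}
\le M_0+C\sup_e|Du|^{p/d}.
\]
Finally, $\sup_e|Du|\le\min(1,2\|u\|_\infty)$.
\end{proof}

To compare $M$ with $M_0$ we sample $W$ on a shifted grid. For $h>0$ and
$a\in[0,1)^d$ put
\[
u_{h,a}(x)=W(h(x+a)),\qquad
m_h(a)=h^d\|u_{h,a}\|_{p^*}^{p^*},\qquad
\mathcal E_h(a)=h^{d-p}E(u_{h,a}).
\]
Also put $m_0=\int W^{p^*}$ and $\mathcal E_0=\sum_i\int|\partial_iW|^p$, so
that $m_0^{p/p^*}=M_0^p\mathcal E_0$.

\begin{lemma}\label{l:mass}
We have $\int m_h(a)\,da=m_0$, and $\sup_a|m_h(a)-m_0|=o(h)$ as $h\to0$.
\end{lemma}

\begin{proof}
The first assertion follows by a change of variables. The function
$F=W^{p^*}=(1+\sum_i|y_i|^{p'})^{-d}$ is of class $C^1$, and
$|\nabla F(y)|\le C(1+|y|)^{-dp'-1}$. Let $\omega_h(y)$ be the oscillation of
$\nabla F$ over the cube $y+[-h,h]^d$. Then $\int\omega_h\to0$ by dominated
convergence.

Tile $\RR^d$ by the cubes $P$ of side $h$ centered at the points
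$y_P=h(x+a)$. For $y\in P$ we have
\[
|F(y)-F(y_P)-\nabla F(y_P)\cdot(y-y_P)|\le Ch\,\omega_h(y).
\]
The linear term has zero integral over $P$. Summing over the cubes, we get
$|m_0-m_h(a)|\le Ch\int\omega_h$.
\end{proof}

\begin{lemma}\label{l:energy}
For small $h$ we have $\int\mathcal E_h(a)\,da\le\mathcal E_0-ch^2$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
\mathcal E_0-\int\mathcal E_h(a)\,da=\sum_i\int_{\RR^d}J_i(y)\,dy,
\]
where
\[
J_i(y)=\int_0^1|\partial_iW(y+th\ee_i)|^p\,dt
-\Bigl|\int_0^1\partial_iW(y+th\ee_i)\,dt\Bigr|^p\ge0 .
\]
In the open positive orthant, $W$ is smooth, $\partial_1W<0$, and $W$ is not
affine in $y_1$. So there is a closed box on which $|\partial_1W|\ge c$ and
$|\partial_1^2W|\ge c$. The function $|t|^p$ has second derivative at least
$c$ on the range of $\partial_1W$ over this box. For $y$ in a fixed smaller
box and small $h$, it follows that $J_1(y)$ is at least $c$ times the
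variance of $t\mapsto\partial_1W(y+th\ee_1)$ on $[0,1]$. This variance is at
least $ch^2$.
\end{proof}

\begin{lemma}\label{l:strict}
$M>M_0$.
\end{lemma}

\begin{proof}
Put $\tau=p/p^*$. Since $d\tau=d-p$, the inequality \eqref{sob} for $u_{h,a}$
reads $m_h(a)^\tau\le M^p\mathcal E_h(a)$. By Lemma~\ref{l:mass} and Taylor's
formula,
\[
m_h(a)^\tau=m_0^\tau+\tau m_0^{\tau-1}(m_h(a)-m_0)+o(h^2)
\]
uniformly in $a$, and the middle term has mean zero. Integrating in $a$ and
using Lemma~\ref{l:energy}, we obtain
\[
M_0^p\mathcal E_0-o(h^2)\le M^p(\mathcal E_0-ch^2).
\]
For small $h$ this is impossible if $M\le M_0$.\cm2
\end{proof}

\begin{corollary}\label{c:height}
There are $\eps_0\in(0,1/2)$ and $c_0>0$ such that
$\max_x|u(x)|\ge c_0$ for every $\eps_0$-maximizer $u$.
\end{corollary}

\begin{proof}
Choose $\eps_0$ with $(1-\eps_0)M>M_0$ and apply Lemma~\ref{l:interp}. The
maximum exists because $u\in\ell^{p^*}$.
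\end{proof}

The next lemma is our version of the cutting argument of \cite{KS}.

\begin{lemma}\label{l:width}
For every $\eta>0$ there are $\eps\in(0,\eps_0]$ and $R$ with the following
property. If $u$ is an $\eps$-maximizer and $|u(x_0)|\ge c_0$, then
\[
\sum_{x\notin Q_R(x_0)}|u(x)|^{p^*}\le\eta^{p^*}.
\]
\end{lemma}

\begin{proof}
Assume $x_0=0$. Put $\gamma=p^*/p>1$ and $\lambda=(c_0/M)^p\le1$. The compact
sets
\[
P_\delta=\{(a,b):\ a\ge\lambda,\ b\ge0,\ a+b\le1+\delta,\
a^\gamma+b^\gamma\ge1-\delta\}
\]
decrease to $P_0$ as $\delta\downarrow0$. Since $\gamma>1$, the set $P_0$ is
the single point $(1,0)$. Fix $\delta>0$ such that $b\le(\eta/M)^p$ on
$P_\delta$.

Let $N$ be a large integer. The layers $S_L=\{L\le|x|\le2L\}$ with
$L=4,4^2,\dots,4^N$ are disjoint. Hence one of them satisfies
\[
\sum_{e\subset S_L}|Du|^p+M^{-p^*}\sum_{S_L}|u|^{p^*}\le\frac2N .
\]
Let $\chi(x)=\min\bigl(1,(2-|x|/L)_+\bigr)$, $v=\chi u$, $w=(1-\chi)u$. We
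claim that $(a,b)=(E(v),E(w))$ lies in $P_\delta$.

On an edge not contained in $S_L$, one of $Dv,Dw$ equals $Du$ and the other
vanishes. On an edge contained in $S_L$, with an endpoint $x$, both are at
most $|Du|+|u(x)|/L$ in modulus. H\"older's inequality and
$|S_L|\le(5L)^d$ give
\[
L^{-p}\sum_{S_L}|u|^p\le5^p\Bigl(\sum_{S_L}|u|^{p^*}\Bigr)^{p/p^*}.
\]
Therefore $a+b\le1+CN^{-p/p^*}$.

Outside $S_L$, one of $v,w$ equals $u$. Applying \eqref{sob} to $v$ and $w$,
we get
\[
(1-\eps)^{p^*}\le M^{-p^*}\|u\|_{p^*}^{p^*}\le a^\gamma+b^\gamma+\frac2N .
\]
Also $a\ge\lambda$, by \eqref{sob} and $|v(0)|\ge c_0$. So the claim holds
once $N$ is large and $\eps$ is small, independently of $u$.

Now $\|w\|_{p^*}\le Mb^{1/p}\le\eta$, and $w=u$ outside $Q_R$ for
$R=2\cdot4^N$.
\end{proof}

\section{Lemmas for construction of a trapped orbit}\label{s:orbit}

\subsection{The improving operator}

\begin{lemma}\label{l:improve}
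Let $u$ be in the domain of $B_q$, and put $w=B_qu$, $\mu=\mu_q(u)$. Then
$w\ge0$, $E(w)=1$, and
\begin{equation}\label{Beq}
-\Delta_pw=\mu^{-1}u^{q-1}.
\end{equation}
If in addition $u\in X$ and $E(u)=1$, then
\begin{equation}\label{mono}
\|u\|_q^q\le\mu\le\|u\|_q^{q-1}\|w\|_q.
\end{equation}
In particular, $\|w\|_q\ge\|u\|_q$.
\end{lemma}

\begin{proof}
Clearly $\mu>0$, and $E(w)=1$ by homogeneity. The function $|w|$ is
admissible and gives at least the same value, so $w=|w|$ by uniqueness.

For finitely supported $\phi$ and real $t$ we have
$\langle u^{q-1},w+t\phi\rangle\le\mu E(w+t\phi)^{1/p}$, with equality at
$t=0$. Differentiation at $t=0$ gives \eqref{Beq}.

The first inequality in \eqref{mono} holds because $u$ itself is admissible.
The second is H\"older's inequality.
\end{proof}

We shall also use the following remark. If $u\ge0$ solves
$-\Delta_pu=\lambda u^{q-1}$ and $u(x)=0$, then $u$ vanishes at all
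neighbours of $x$. So either $u\equiv0$ or $u>0$.

\begin{corollary}\label{c:EL}
A nonnegative maximizer $u$ satisfies $B_{p^*}u=u$ and is positive.
\end{corollary}

\begin{proof}
By \eqref{mono} and \eqref{sob},
$\mu_{p^*}(u)=M^{p^*}=\langle u^{p^*-1},u\rangle$. Uniqueness gives
$B_{p^*}u=u$. Now use \eqref{Beq} and the remark.
\end{proof}

\subsection{An estimate below the Sobolev exponent}

\begin{lemma}\label{l:reg}
Let $p_*-1<r<p^*$, and define $\theta$ and $m$ by
\begin{equation}\label{m}
\theta=\frac{rp}{p^*}-(p-1)\in(0,1),\qquad
\frac1m=\frac{p-1}r+\frac pd .
\end{equation}
Then $1<m<(p^*)'$. If $v\in X$, $v\ge0$ and $-\Delta_pv=f\in\ell^m$, then
\[
\|v\|_r^{p-1}\le\theta^{-1}M^p\|f\|_m .
\]
\end{lemma}

\begin{proof}
Put $\alpha=r/p^*$, so that $p\alpha=p-1+\theta$ and $\theta<\alpha<1$. A
computation gives $1/m=1-\theta/r$. Hence $m'=\alpha p^*/\theta$ lies in
$(p^*,\infty)$, which is the first assertion.

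For $\delta>0$ and $t\ge0$ put\cm3
\[
\phi(t)=t(t+\delta)^{\theta-1},\qquad\psi(t)=t(t+\delta)^{\alpha-1}.
\]
Both functions are increasing and Lipschitz, and they vanish at $0$. We have
$\phi'\ge\theta(t+\delta)^{\theta-1}$ and $\psi'\le(t+\delta)^{\alpha-1}$, so
$(\psi')^p\le\theta^{-1}\phi'$. By H\"older's inequality, for $0\le s<t$,
\[
(\psi(t)-\psi(s))^p\le\theta^{-1}(t-s)^{p-1}(\phi(t)-\phi(s)).
\]
Also $\phi\le\psi^{\theta/\alpha}$, because $t/(t+\delta)\le1$ and
$\theta/\alpha<1$. Testing \eqref{weak} with $\phi(v)$, we obtain
\[
M^{-p}\|\psi(v)\|_{p^*}^p\le E(\psi(v))
\le\theta^{-1}\langle f,\phi(v)\rangle
\le\theta^{-1}\|f\|_m\|\psi(v)\|_{p^*}^{\theta/\alpha}.
\]
The last norm is finite, and $p-\theta/\alpha=(p-1)/\alpha$. Therefore
\[
\|\psi(v)\|_{p^*}^{(p-1)/\alpha}\le\theta^{-1}M^p\|f\|_m .
\]
As $\delta\downarrow0$, $\psi(v)$ increases to $v^\alpha$, and
$\|v^\alpha\|_{p^*}=\|v\|_r^\alpha$.
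\end{proof}

\subsection{An invariant set}

\begin{lemma}\label{l:invariant}
There are $\eps\in(0,\eps_0]$, $K>0$ and $q_+\in(p_*,p^*)$ such that the
following holds for $q_+<q<p^*$. The set
\[
\mathcal U_q=\bigl\{u\in X:\ u\ge0,\ E(u)=1,\
\|u\|_q\ge(1-\eps/2)M,\ \|u\|_{p_*}\le K\bigr\}
\]
is nonempty and consists of $\eps$-maximizers. It lies in the domain of
$B_q$, and $B_q\mathcal U_q\subset\mathcal U_q$.
\end{lemma}

\begin{proof}
Put $r=p_*$, take $\theta,m$ from \eqref{m}, and let $A=\theta^{-1}M^p$. We
choose the parameters in the following order.

\smallskip
1. Choose $\eta>0$ with $A(2/M)^{p^*}\eta^{p^*-p}\le1/4$.

2. Take $\eps$ and $R$ from Lemma~\ref{l:width} for this $\eta$.

3. Fix a nonnegative finitely supported $(\eps/2)$-maximizer $u_0$.

4. Choose $K\ge\|u_0\|_r$ with
$A(2/M)^{p^*}|Q_R|M^{p^*-1}\le K^{p-1}/4$.

\smallskip\noindent
None of them depends on $q$. For $q<p^*$ we have
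$\|u_0\|_q\ge\|u_0\|_{p^*}$, so $u_0\in\mathcal U_q$.

Let $r<q<p^*$ and $u\in\mathcal U_q$. Define $\tau$ by
$1/q=\tau/r+(1-\tau)/p^*$. Then
\[
(1-\eps/2)M\le\|u\|_q\le K^\tau\|u\|_{p^*}^{1-\tau}.
\]
Since $\tau\to0$ as $q\to p^*$, all elements of $\mathcal U_q$ are
$\eps$-maximizers when $q$ is close to $p^*$. By Corollary~\ref{c:height} and
Lemma~\ref{l:width}, we can then write $u=u'+u''$ with disjoint supports.
Here $u'$ is supported in a cube of radius $R$, and
\[
0\le u'\le M,\qquad\|u''\|_{p^*}\le\eta,\qquad\|u''\|_r\le K.
\]

Define $a_q,b_q$ by the linear system
\[
a_q+b_q=q-1,\qquad\frac{a_q}r+\frac{b_q}{p^*}=\frac1m .
\]
They are continuous in $q$, and $a_{p^*}=p-1$, $b_{p^*}=p^*-p$ by \eqref{m}.
So both are positive for $q$ close to $p^*$. H\"older's inequality gives
\[
\|u^{q-1}\|_m\le|Q_R|M^{q-1}+\|u''\|_r^{a_q}\|u''\|_{p^*}^{b_q}
\le|Q_R|M^{q-1}+K^{a_q}\eta^{b_q}.
\]
Since $m<(p^*)'$, the function $w=B_qu$ is defined.

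By Lemma~\ref{l:improve}, $w$ satisfies all the conditions defining
$\mathcal U_q$ except possibly the last one, and $\mu_q(u)\ge(M/2)^q$. Apply
Lemma~\ref{l:reg} to \eqref{Beq}:
\[
\|w\|_r^{p-1}\le A(2/M)^q\bigl(|Q_R|M^{q-1}+K^{a_q}\eta^{b_q}\bigr).
\]
The right-hand side is independent of $u$ and continuous in $q$. At $q=p^*$
it is at most $K^{p-1}/2$, by the choices 1 and 4. Hence $\|w\|_r\le K$ for
all $q$ close enough to $p^*$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{l:final}
Let $q>p$ and let $(u_n)$ be a trapped orbit of $B_q$. Then a subsequence of
shifts of the $u_n$ converges pointwise to a function $u\in X\cap\ell^q$, a
constant multiple of which solves \eqref{LE}.
\end{lemma}

\begin{proof}
By \eqref{mono}, the norms $\|u_n\|_q$ increase to a limit
$L\in(0,\infty)$, and $\mu_n=\mu_q(u_n)\to L^q$. Put
\[
Y(s,t)=\frac{q-1}q\,s^q+\frac1q\,t^q-s^{q-1}t,\qquad s,t\ge0.
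\]
By Young's inequality $Y\ge0$, with equality only for $s=t$. Moreover,
\begin{equation}\label{young}
\sum_xY(u_n(x),u_{n+1}(x))
=\frac{q-1}q\|u_n\|_q^q+\frac1q\|u_{n+1}\|_q^q-\mu_n\to0 .
\end{equation}

Choose $x_n$ with $u_n(x_n)=\|u_n\|_\infty$. Along a subsequence we have
pointwise limits $u_n(x_n+\cdot)\to u$ and $u_{n+1}(x_n+\cdot)\to v$, with
$u(0)>0$. By \eqref{young}, $Y(u(x),v(x))=0$ for every $x$, so $v=u$.

The equation $-\Delta_pu_{n+1}=\mu_n^{-1}u_n^{q-1}$ involves finitely many
values at each point. Passing to the limit, we get
$-\Delta_pu=L^{-q}u^{q-1}$. Hence $u>0$, and $u\in X\cap\ell^q$ by Fatou's
lemma. The function $L^{-q/(q-p)}u$ solves \eqref{LE}.\cm4
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Supplementary results}\label{s:suppl}

\setcounter{subsection}{-1}
\subsection{Overview}

In Subsection~\ref{ss:conv} we show that shifts are the only source of
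noncompactness in \eqref{sob}. Subsection~\ref{ss:flux} bounds the mass of
$-\Delta_pu$ in a cube by the values of $u$ in a surrounding layer. This bound
is used in Subsection~\ref{ss:sum}, where we determine which spaces
$\ell^\rho$ contain our subcritical solutions, and again in
Section~\ref{s:liou}.

\subsection{Convergence of maximizing sequences}\label{ss:conv}

\begin{propos}
If $u_n$ are $\eps_n$-maximizers and $\eps_n\to0$, then a subsequence of
shifts of the $u_n$ converges in $X$ to a maximizer.
\end{propos}

\begin{proof}
Step~3 in Section~\ref{s:plan}, applied with $|u_n(0)|\ge c_0$, gives a
pointwise limit $u$ that is a maximizer. Then $Du_n\to Du$ weakly in
$\ell^p$, and all these sequences have norm one. Uniform convexity gives
convergence in norm.
\end{proof}

\subsection{A flux estimate}\label{ss:flux}

\begin{lemma}\label{l:flux}
Let $u>0$ and $-\Delta_pu=f\ge0$ on $\ZZ^d$, and let $t>p-1$. Then for every
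integer $R\ge1$
\[
\sum_{Q_R}f\le CR^{d-p}
\Bigl(R^{-d}\sum_{Q_{5R}\setminus Q_R}u^t\Bigr)^{(p-1)/t}.
\]
The constant $C$ is uniform for $t$ in compact subsets of $(p-1,\infty)$.
\end{lemma}

\begin{proof}
For $y\sim x$, the inequality $-\Delta_pu(x)\ge0$ implies
$(u(y)-u(x))_+^{p-1}\le2d\,u(x)^{p-1}$. Hence $u(y)\le Cu(x)$. Below, the
endpoints $x,y$ of each edge are labelled so that $u(y)\ge u(x)$. Put\cm5
\[
\theta=\min\Bigl(\frac{p-1}2,\ \frac t{p-1}-1\Bigr)>0,\qquad
\Sigma=\{2R\le|x|\le5R\},\qquad
\bar u=\Bigl(R^{-d}\sum_\Sigma u^t\Bigr)^{1/t}.
\]
By H\"older's inequality, $\sum_\Sigma u^s\le CR^d\bar u^s$ for $0<s\le t$.
This applies to $s=p-1-\theta$ and to $s=(1+\theta)(p-1)$.

Let $\zeta$ be the piecewise linear function of $|x|$ that equals $1$ on
$[3R,4R]$, vanishes outside $(2R,5R)$, and is linear in between. Test
\eqref{weak} with $\zeta^pu^{-\theta}\ge0$. On each edge,
\[
(\zeta^pu^{-\theta})(y)-(\zeta^pu^{-\theta})(x)
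\le-\theta\,\zeta(y)^pu(y)^{-1-\theta}|Du|
+C\zeta(y)^{p-1}|D\zeta|\,u(y)^{-\theta}.
\]
Therefore
\[
\sum_e\zeta(y)^p|Du|^pu(y)^{-1-\theta}
\le C\sum_e\zeta(y)^{p-1}|Du|^{p-1}|D\zeta|\,u(y)^{-\theta}.
\]
Let $\mathcal S$ be the set of edges contained in $\{3R\le|x|\le4R\}$.
Applying H\"older's inequality on the right and absorbing, we find
\[
\sum_{\mathcal S}|Du|^pu(y)^{-1-\theta}
\le CR^{-p}\sum_\Sigma u^{p-1-\theta}\le CR^{d-p}\bar u^{p-1-\theta}.
\]

Now test \eqref{weak} with $\min\bigl(1,(4-|x|/R)_+\bigr)$ and use
H\"older's inequality again:
\begin{align*}
\sum_{Q_R}f\le\frac1R\sum_{\mathcal S}|Du|^{p-1}
&\le\frac CR\bigl(R^{d-p}\bar u^{p-1-\theta}\bigr)^{1/p'}
\bigl(R^d\bar u^{(1+\theta)(p-1)}\bigr)^{1/p}\\
&=CR^{d-p}\bar u^{p-1}.
\end{align*}
It remains to note that $\Sigma\subset Q_{5R}\setminus Q_R$.
\end{proof}

\subsection{On summability of the solutions}\label{ss:sum}

The solutions constructed for $q<p^*$ lie in $\ell^{p_*}$, by
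Lemma~\ref{l:invariant} and Fatou's lemma. For $q$ close to $p^*$ they
therefore satisfy the hypothesis of the next statement. The threshold in it
is the same as for the Euclidean fundamental solution $|x|^{-(d-p)/(p-1)}$.

\begin{propos}
Let $p<q\le p^*$ and $s_q=d(q-p)/p$. Suppose that $u\in X$ solves \eqref{LE}
and that $u\in\ell^s$ for some $s<s_q$. Then $u\in\ell^\rho$ if and only if
$\rho>p_*-1$.
\end{propos}

\begin{proof}
We have $u^{q-1}\in\ell^m$ whenever $1/m\le(q-1)/s$. By Lemma~\ref{l:reg},
$u\in\ell^r$ for every $r\in(p_*-1,p^*)$ with $(p-1)/r+p/d\le(q-1)/s$. This
condition can be written as
\[
\frac1r-\frac1{s_q}\le\frac{q-1}{p-1}\Bigl(\frac1s-\frac1{s_q}\Bigr).
\]
Since $(q-1)/(p-1)>1$, finitely many repetitions reach any exponent greater
than $p_*-1$.

Conversely, apply Lemma~\ref{l:flux} with $t=p_*-1=d(p-1)/(d-p)$. The powers
of $R$ cancel. Thus $\sum_{Q_{5R}\setminus Q_R}u^t$ is bounded below by a
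positive number independent of $R$, and $u\notin\ell^t$.
\end{proof}

\section{Absence of solutions near the Serrin exponent}\label{s:liou}

Suppose that $u$ solves \eqref{LE}. Put
\[
\nu(A)=\sum_Au^{q-1},\qquad\sigma=d-\frac{p(q-1)}{q-p}.
\]
Note that $\sigma\le0$ exactly when $q\le p_*$, and $\sigma\to0$ as
$q\to p_*$. The equation gives $u^{q-1}\le2d\,u^{p-1}$, so
\begin{equation}\label{bdd}
H=\sup u\le(2d)^{1/(q-p)}.
\end{equation}
We estimate $R^{-\sigma}\nu(Q_R(x_0))$ from above and from below.

\begin{lemma}\label{l:upper}
We have $\sigma>0$, and for all $x_0$ and all integers $R\ge1$
\[
R^{-\sigma}\nu(Q_R(x_0))\le\bigl(C(5^\sigma-1)\bigr)^{(p-1)/(q-p)}.
\]
The constant $C$ is uniform for $q$ in compact subsets of $(p,\infty)$.
\end{lemma}

\begin{proof}
Put $\kappa=(p-1)/(q-1)<1$ and
$a_j=(5^jR)^{-\sigma}\nu(Q_{5^jR}(x_0))>0$. Observe that
$d-p-d\kappa=\sigma(1-\kappa)$. Lemma~\ref{l:flux} with $t=q-1$, applied to a
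shift of $u$, gives $a_j\le C(5^\sigma a_{j+1}-a_j)^\kappa$. Equivalently,
\[
\frac{a_{j+1}}{a_j}\ge5^{-\sigma}\bigl(1+c\,a_j^{(q-p)/(p-1)}\bigr).
\]
Suppose that the right-hand side exceeds $1$ for $j=0$. By induction $a_j$
then grows at least geometrically, and consequently $a_{j+1}/a_j\to\infty$.
But \eqref{bdd} shows that $a_j$ grows at most geometrically. Hence
\[
0<c\,a_0^{(q-p)/(p-1)}\le5^\sigma-1,
\]
which proves both assertions.
\end{proof}

\begin{lemma}\label{l:lower}
If $p_*<q\le p^*$, there are $x_0$ and an integer $R\ge1$ such that
$R^{-\sigma}\nu(Q_R(x_0))\ge c$, with $c$ independent of $q$ and $u$.
\end{lemma}

\begin{proof}
Put $L=H^{-(q-p)/p}$ and $b=H/L$, so that $H^q=b^p$. By \eqref{bdd},
$L\ge(2d)^{-1/p}$. Hence $R=\lceil L\rceil$ satisfies $L\le R\le CL$. Choose
$x_0$ with $u(x_0)\ge3H/4$. For $k\ge H/2$ put\cm5
\[
\Psi(x)=b|x-x_0|,\qquad w=(u-\Psi-k)_+,\qquad A_k=\{w>0\}.
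\]
Then $A_k\subset Q_R(x_0)$, and $u>H/2$ on $A_k$.

On each edge, $|D\Psi|\le b$ and $Dw=\tau(Du-D\Psi)$ with $\tau\in[0,1]$. If
$|Du|>b$, then $Dw$ is zero or has the sign of $Du$, and $|Dw|\le2|Du|$. If
$|Du|\le b$, then $|Dw|\le2b$. In both cases
\[
\pw{Du}Dw\ge2^{1-p}|Dw|^p-4b^p.
\]
At most $2d|A_k|$ edges have $Dw\ne0$, and
$\langle u^{q-1},w\rangle\le H^q|A_k|$. Testing \eqref{weak} with $w$
therefore gives $E(w)\le Cb^p|A_k|$. By \eqref{sob},
\[
|A_{k'}|\le\Bigl(\frac{Cb}{k'-k}\Bigr)^{p^*}|A_k|^{p^*/p},
\qquad k'>k\ge H/2.
\]

We use Stampacchia's lemma \cite[Ch.~II, Lemma~B.1]{KiSt}:
\emph{let $\varphi\ge0$ be nonincreasing on $[k_0,\infty)$, and let
$\varphi(k')\le(T/(k'-k))^s\varphi(k)^\gamma$ for $k'>k\ge k_0$, where
$s>0$ and $\gamma>1$. Then $\varphi$ vanishes at
$k_0+2^{\gamma/(\gamma-1)}T\varphi(k_0)^{(\gamma-1)/s}$.}

Here $(\gamma-1)/s=1/p-1/p^*=1/d$, so
\[
\frac{3H}4\le u(x_0)\le\frac H2+C\,\frac HL\,|A_{H/2}|^{1/d}.
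\]
Thus $|A_{H/2}|\ge cL^d$, and
\[
\nu(Q_R(x_0))\ge cH^{q-1}L^d=cL^\sigma\ge cR^\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:liou}]
Lemma~\ref{l:upper} excludes $p<q\le p_*$. As $q\downarrow p_*$, the upper
bound in that lemma tends to zero, while the lower bound in
Lemma~\ref{l:lower} stays fixed. So there is no solution when $q-p_*$ is
positive and small enough.
\end{proof}

\section{Open questions}\label{s:open}

\begin{question}
Is the set of $q>p$ for which \eqref{LE} has a solution a half-line? What is
its infimum?
\end{question}

The proofs above give no monotonicity in $q$. We do not expect the infimum to
be a simple function of $d$ and $p$, since the existence proof depends on the
behaviour of maximizers at the scale of the mesh.

\begin{question}
Is the positive maximizer of \eqref{sob} unique up to the symmetries of
$\ZZ^d$? For $q$ slightly below $p^*$, does \eqref{LE} have a second
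solution, whose width tends to infinity as $q\uparrow p^*$?
\end{question}

\begin{question}
For which Cayley graphs of nilpotent groups does Theorem~\ref{t:main} hold,
with $d$ replaced by the degree of growth?
\end{question}

The cutting argument and the invariant set use little beyond the Sobolev
inequality and the volume growth. The difficulty is Lemma~\ref{l:strict}. Its
truth may depend on the generating set.

\section{Comments}\label{s:comments}

\noindent\textbf{Section \ref{s:intro}}

(\textit1) The cutting argument is in \cite[Section~3]{KS}, and the improving
operator with its monotonicity is in \cite[Section~4.2]{KS}. Both are related
to the concentration compactness method of P.\,L.~Lions \cite{Li}, a discrete
form of which is the main tool of \cite{HL}. For $p=2$ our problem is dual to
a problem on convolution with the lattice Green function. This kernel decays
like $|x|^{2-d}$, so it lies only in the weak space $\ell^{d/(d-2),\infty}$.
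That is the borderline case excluded from the Euclidean theorems of \cite{KS}
and of its sequel \cite{Sa}. For this reason the layers in
Lemma~\ref{l:width} must grow geometrically, and Lemma~\ref{l:strict} is
needed.

\medskip\noindent\textbf{Section \ref{s:near}}

(\textit2) The principle that a strict inequality against a limiting problem
restores compactness goes back to T.~Aubin and to H.~Brezis and L.~Nirenberg
\cite{BN}; see \cite{FLS} for an instance in harmonic analysis. Averaging
over shifts of a grid is a standard device. Here it replaces a second order
expansion of the discrete energy, which would be awkward because $W$ need not
be twice differentiable on the coordinate hyperplanes.

\medskip\noindent\textbf{Section \ref{s:orbit}}

(\textit3) Testing an equation with a power of its solution is Moser's
device. Lemma~\ref{l:reg} is a discrete analogue of estimates of L.~Boccardo
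and T.~Gallou\"et \cite{BG} for data outside the dual of the energy space.

(\textit4) The iteration of $B_q$ is a nonlinear power method, as in
\cite{Bo}; in \cite{KS} the corresponding iteration is used for numerical
work. We neither prove nor need convergence of the whole orbit.

\medskip\noindent\textbf{Sections \ref{s:suppl} and \ref{s:liou}}

(\textit5) The proof of Lemma~\ref{l:flux} follows the test function method
of E.~Mitidieri and S.~Pohozaev \cite{MP}, and that of Lemma~\ref{l:lower}
follows De~Giorgi's method of level sets. The case $q\le p_*$ of
Theorem~\ref{t:liou} is a routine consequence of the first method, and we
claim no novelty for it.

\end{document}
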